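\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,stmaryrd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\posP}{\mathbb{P}_{+}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\erd}[1]{\mu\llbracket #1\rrbracket}
\newcommand{\tr}{\mathsf{t}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Partition identities and sharp limit theorems]{Partition identities in all orders and sharp limit theorems in finite free probability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

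\begin{abstract}
Arizmendi, Fujie and Ueda evaluated a M\"obius sum over the partitions of $\{1,\dots,n\}$ for $n$ at or above a critical value, and left the smaller values open. We evaluate it for every $n$, by a formula indexed by finitely many graphs that depend only on the distance to the critical value. A second formula, indexed by plane trees, holds for arbitrary functions in place of polynomials. It gives a necessary and sufficient condition for the convergence of cumulants in the finite free Sakuma--Yoshida theorem. Finally, we compare $(p_1\boxtimes_d\cdots\boxtimes_dp_m)^{\boxplus_dN}$ with its free counterpart by an inequality that is uniform in $m$ and in the polynomials. This determines all weak limits in the Sakuma--Yoshida scheme, with no assumption on the roots beyond nonnegativity and mean one.
\end{abstract}

\maketitle

\section{Introduction}

Finite free probability studies two convolutions $\boxplus_d$ and $\boxtimes_d$ on polynomials of degree $d$ \cite{MSS}. As $d\to\infty$ they approximate the free convolutions $\boxplus$ and $\boxtimes$ \cite{AP,AGVP}. The approximation is more delicate when the number of factors grows with $d$. Arizmendi, Fujie and Ueda \cite{AFU} treated several such problems by means of an identity for sums over set partitions, and obtained in particular a finite free version of a limit theorem of Sakuma and Yoshida \cite{SY}.

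Since then, weak convergence of polynomials with nonnegative roots has been characterized by the finite $S$-transform \cite{AFPU} and by exponential profiles \cite{JKM}. Moment assumptions have been removed from the approximation of a single convolution \cite{AFPU,Fuj}, and the finite $R$-transform has been compared with Voiculescu's \cite{AF}. Infinitely divisible limits have been found for multiplicative Hermite and Laguerre polynomials \cite{Kab} and for operators of Laguerre--P\'olya type \cite{CJ}. To our knowledge, these works neither complete the identity of \cite{AFU} nor compare the two theories uniformly in the number of factors. This article does both.

\subsection{Notation}
\begin{itemize}
\item $[n]:=\{1,\dots,n\}$, $(x)_j:=x(x-1)\cdots(x-j+1)$ and $\Delta f(x):=f(x+1)-f(x)$.
\item $\calP(n)$ is the lattice of partitions of $[n]$, with maximum $1_n$ and M\"obius function $\mu_n$. For a sequence $(a_j)$ we put $a_\pi:=\prod_{V\in\pi}a_{|V|}$.
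\item $\posP(d)$ is the set of monic polynomials of degree $d$ with nonnegative roots. We write
$p(x)=\sum_{j=0}^d(-1)^j\binom dj\ta_j(p)x^{d-j}$, and $\erd p$ is the empirical root distribution of $p$.
\item $D_c$ multiplies the roots of a polynomial by $c$. On measures it is the push-forward under $x\mapsto cx$.
\item For a probability measure $\nu$ on $[0,\infty)$ and $0<s<1$, we put $T_\nu(s):=1/S_\nu(-s)$, where $S_\nu$ is the $S$-transform. This is read as $0$ if $s\ge1-\nu(\{0\})$.
\end{itemize}

\subsection{Main results}
For functions $f_1,\dots,f_k$ on the nonnegative integers that vanish at $0$, let
\[
\Sigma_n(f_1,\dots,f_k):=\sum_{\pi\in\calP(n)}\prod_{i=1}^k\Bigl(\sum_{V\in\pi}f_i(|V|)\Bigr)\mu_n(\pi,1_n).
\]
If $f_i$ is a polynomial of degree $m_i$, put
\begin{equation}\label{eq:g}
M:=m_1+\cdots+m_k,\qquad g:=M-(k-1)-n.
\end{equation}
The main theorem of \cite{AFU} says that $\Sigma_n=0$ for $g<0$ and $\Sigma_n=(n-1)!\,n^{k-1}\prod_im_i\lead(f_i)$ for $g=0$. The case $g>0$ is left open in the last remark of \cite[Section 3]{AFU}. Since $\Sigma_n$ is multilinear, it suffices to solve it for monomials.

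A \emph{kernel} is a connected multigraph $K$, loops allowed, in which every vertex has degree at least $3$ and is coloured black or white. Adjacent vertices may have the same colour. We write $B(K)$ for the set of black vertices, $e(K)$ for the number of edges, and $\ell(K)$ for the number of edges with both ends white. The group $\Aut K$ consists of the colour-preserving automorphisms, acting on half-edges. Let $\mathcal K_g$ be the set of isomorphism classes of kernels with cycle rank $g$. Such a kernel has at most $2g-2$ vertices, so $\mathcal K_g$ is finite.

\begin{theorem}\label{main1}
Let $n,m_1,\dots,m_k\in\N$ and let $g$ be as in \eqref{eq:g}. For $I\subset[k]$, let $E_r(I)$ be the $r$-th elementary symmetric polynomial in the numbers $(m_i-1)/n$, $i\in[k]\setminus I$. Then
\[
\Sigma_n(x^{m_1},\dots,x^{m_k})=n!\,n^k\,C_g\prod_{i=1}^km_i,
\]
where $C_g=0$ for $g<0$,
\[
C_0=\frac1{n^2},\qquad C_1=\frac12\Bigl(1-\sum_{r=2}^k(r-2)!\,E_r(\emptyset)\Bigr),
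\]
and, for $g\ge2$,
\begin{multline*}
C_g=\sum_{K\in\mathcal K_g}\frac1{|\Aut K|}\sum_{\iota:B(K)\hookrightarrow[k]}\ \prod_{v\in B(K)}\frac{(m_{\iota(v)}-1)_{\deg v-1}}{n}\\
\times\sum_{r\ge\ell(K)}\binom{r-\ell(K)+e(K)-2}{e(K)-2}\,r!\,E_r\bigl(\iota(B(K))\bigr).
\end{multline*}
Here $\iota$ runs over injections.
\end{theorem}

For fixed $g$ the number of terms grows only polynomially in $k$. The proof uses Wright's decomposition of a graph into a kernel, paths and trees \cite{Wri}. De Panafieu \cite{dP} extended this decomposition to non-uniform hypergraphs and used it for generating functions and asymptotics; the case $g=1$ can also be extracted from his series for unicyclic components. What we add is the exact evaluation for prescribed $m_1,\dots,m_k$ and every $g$.

Our second formula does not require polynomials. Let $\mathcal T_n$ be the set of rooted plane trees with $n$ vertices, and let $c(v)$ be the number of children of a vertex $v$. Label the root by $h=0$, and label the children of $v$ from left to right by $h(v),h(v)+1,\dots,h(v)+c(v)-1$.

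\begin{theorem}\label{main2}
Let $w:\N\cup\{0\}\to\C$ be any function and let $a_j=w(0)w(1)\cdots w(j-1)$. Then
\begin{equation}\label{eq:tree}
\sum_{\pi\in\calP(n)}a_\pi\,\mu_n(\pi,1_n)=(n-1)!\sum_{\tr\in\mathcal T_n}\prod_{v\in\tr}\frac{\Delta^{c(v)}w(h(v))}{c(v)!}.
\end{equation}
Consequently, for arbitrary functions $f_1,\dots,f_k$ vanishing at $0$,
\begin{equation}\label{eq:tree2}
\Sigma_n(f_1,\dots,f_k)=(n-1)!\sum_{\tr\in\mathcal T_n}\sum_{\varphi:[k]\to\tr}\prod_{v\in\tr}\frac1{c(v)!}\,\Delta^{c(v)}\Bigl(\prod_{i\in\varphi^{-1}(v)}\Delta f_i\Bigr)(h(v)).
\end{equation}
\end{theorem}

For $w(h)=q^h$, formula \eqref{eq:tree} is essentially the breadth-first enumeration of connected graphs, see \cite{Spe}. In general it expresses the finite free cumulants exactly through the finite $S$-transform, and so is a finite version of the known expansion of free cumulants in the coefficients of $1/S$ \cite{Dyk}.

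We turn to limit theorems. For $\alpha\ge0$ let $\eta_\alpha$ be the probability measure with $S$-transform $e^{-\alpha z}$. Its $n$-th free cumulant is $(\alpha n)^{n-1}/n!$. Sakuma and Yoshida \cite{SY} proved that $D_{1/m}((\nu^{\boxtimes m})^{\boxplus m})\to\eta_\alpha$ weakly if $\nu$ is a probability measure on $[0,\infty)$ with mean $1$ and variance $\alpha$. We work in the following setting.
\begin{enumerate}
\item[(A)] $p_d\in\posP(d)$ satisfies $\ta_1(p_d)=1$, the integers $m=m_d$ satisfy $m\to\infty$ and $m/d\to0$, and
\[
Q_d:=D_{1/m}\bigl((p_d^{\boxtimes_dm})^{\boxplus_dm}\bigr).
\]
\end{enumerate}
Theorem 1.2 of \cite{AFU} gives the convergence of the finite free cumulants of $Q_d$ to the free cumulants of $\eta_\alpha$ when $\erd{p_d}$ tends to a compactly supported measure of variance $\alpha$. That hypothesis has to be read as convergence in moments (see Example \ref{ex:outlier}). The exact condition is much weaker.

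\begin{theorem}\label{main3}
Assume (A). The sequence $\kappa_n^{(d)}(Q_d)$ converges for every $n$ if and only if the finite limit
\[
\gamma_n:=\lim_{d\to\infty}\frac{\kappa_n^{(d)}(p_d)}{m^{n-2}}
\]
exists for every $n\ge2$. In this case
\[
\lim_{d\to\infty}\kappa_n^{(d)}(Q_d)=\frac1n[z^{n-1}]\exp\Bigl(n\sum_{j\ge1}\gamma_{j+1}z^j\Bigr).
\]
In particular, the limit is $(\alpha n)^{n-1}/n!$ for all $n$ if and only if $\kappa_2^{(d)}(p_d)\to\alpha$ and $\kappa_n^{(d)}(p_d)=o(m^{n-2})$ for all $n\ge3$.
\end{theorem}

Weak convergence cannot be characterized by cumulants. For it we prove a comparison inequality whose error depends only on $N/d$.

\begin{theorem}\label{main4}
Let $m,N\in\N$ and $p_1,\dots,p_m\in\posP(d)$. Put
\[
R:=(p_1\boxtimes_d\cdots\boxtimes_dp_m)^{\boxplus_dN},\qquad
\rho:=(\erd{p_1}\boxtimes\cdots\boxtimes\erd{p_m})^{\boxplus N},\qquad
\delta:=3\sqrt{N/d}.
\]
\begin{enumerate}[\rm (1)]
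\item For $\delta<s<1-\delta$,
\[
\frac{T_\rho(s+\delta)}{s+\delta}\le\frac{T_{\erd R}(s)}{s}\le\frac{T_\rho(s-\delta)}{s-\delta}.
\]
\item Let all the data depend on $d$, subject only to $N/d\to0$, and let $c_d>0$. Then $\erd{D_{c_d}R}$ converges weakly to a probability measure if and only if $D_{c_d}\rho$ does, and the limits agree.
\end{enumerate}
\end{theorem}

There is no restriction on $m$, on the size of the roots, or on how much the factors differ. Already for $N=1$, every limit theorem for triangular arrays under $\boxtimes$ on $[0,\infty)$ passes to $\boxtimes_d$. The condition $N/d\to0$ cannot be replaced by $N/d\to t>0$ (Remark \ref{rem:sharp}).

Our last result describes all weak limits of $\erd{Q_d}$. Let $\lambda_1,\dots,\lambda_d$ be the roots of $p_d$, and define a finite measure on the compact space $[0,\infty]$ by
\[
\tau_d:=\frac1d\sum_{i=1}^d\frac{(\lambda_i-1)^2}{1+\lambda_i/m}\,\delta_{\lambda_i/m}.
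\]
For a finite measure $\tau$ on $[0,\infty]$ and $y>0$, let
\[
H_\tau(y):=\int_{[0,\infty]}\frac{y(1+x)}{1+yx}\,\tau(dx),
\]
where the integrand equals $1$ at $x=\infty$.

\begin{theorem}\label{main5}
Assume (A).
\begin{enumerate}[\rm (1)]
\item The measures $\erd{Q_d}$ converge weakly to a probability measure $\eta\ne\delta_0$ if and only if $\tau_d$ converges weakly on $[0,\infty]$ to a finite measure $\tau$. In this case $S_\eta(-s)=\exp H_\tau(s)$ for $0<s<1$.
\item They converge weakly to $\delta_0$ if and only if $\tau_d([0,\infty])\to\infty$.
\item They converge weakly to $\eta_\alpha$ if and only if
\begin{equation}\label{eq:Lindeberg}
\frac1d\sum_{\lambda_i\le m}(\lambda_i-1)^2\to\alpha
\quad\text{and}\quad
\frac md\sum_{\lambda_i>\varepsilon m}\lambda_i\to0\ \text{ for every }\varepsilon>0.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:Lindeberg} holds whenever $\erd{p_d}$ converges weakly, together with its second moment, to a measure of variance $\alpha$. Thus the finite free theorem holds under the second moment hypothesis of Sakuma and Yoshida.

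\subsection{Organization of the paper}
Section 2 collects the facts that we use. Section 3 proves the combinatorial formulas, Theorems \ref{main1} and \ref{main2}. Theorem \ref{main3} is derived from the tree formula in Section 4. Section 5 proves Theorem \ref{main4}, and Section 6 applies it to obtain Theorem \ref{main5}.

\section{Preliminaries}

\subsection{Partitions and trees}
We use two standard properties of $\mu_n$. The sum $\sum_{\pi\ge\sigma}\mu_n(\pi,1_n)$ is $1$ if $\sigma=1_n$ and $0$ otherwise. Moreover,
\begin{equation}\label{eq:log}
\sum_{\pi\in\calP(n)}a_\pi\,\mu_n(\pi,1_n)=n!\,[z^n]\log\Bigl(1+\sum_{j\ge1}a_j\frac{z^j}{j!}\Bigr).
\end{equation}

\begin{lemma}\label{lem:Cayley}
Let $A$ be a finite set with $0\notin A$. Let a set $\Omega$ of size $n\ge1$ be the disjoint union of sets $\Omega_i$, $i\in A\cup\{0\}$. A map $\psi:A\to\Omega$ induces a map $A\to A\cup\{0\}$, which sends $i$ to $j$ when $\psi(i)\in\Omega_j$. The number of $\psi$ whose induced map has no cycle is $|\Omega_0|\,n^{|A|-1}$.
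\end{lemma}

\begin{proof}
For $A=\emptyset$ this is clear. Otherwise the induced map is the parent map of a tree on $A\cup\{0\}$ rooted at $0$. Each such tree comes from $|\Omega_0|\prod_j|\Omega_j|^{\deg j-1}$ maps $\psi$. By Cayley's formula, the sum of $\prod_jx_j^{\deg j-1}$ over all trees is $(\sum_jx_j)^{|A|-1}$.
\end{proof}

\subsection{Finite free probability}
The two convolutions are defined, for $0\le j\le d$, by
\[
\ta_j(p\boxplus_dq)=\sum_{i=0}^j\binom ji\ta_i(p)\ta_{j-i}(q),\qquad
\ta_j(p\boxtimes_dq)=\ta_j(p)\ta_j(q).
\]
Both preserve $\posP(d)$ \cite{MSS}. The finite free cumulants
\[
\kappa_n^{(d)}(p)=\frac{(-d)^{n-1}}{(n-1)!}\sum_{\pi\in\calP(n)}\ta_\pi(p)\,\mu_n(\pi,1_n),\qquad 1\le n\le d,
\]
are additive under $\boxplus_d$ and satisfy $\kappa_n^{(d)}(D_cp)=c^n\kappa_n^{(d)}(p)$ \cite{AP}. For $p\in\posP(d)$ and $0\le j\le d-1$, put
\[
w_p(j):=\frac{\ta_{j+1}(p)}{\ta_j(p)},
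\]
with $w_p(j):=0$ if $\ta_j(p)=0$. This is the reciprocal of the finite $S$-transform of \cite{AFPU}. We have $\ta_j(p)=w_p(0)\cdots w_p(j-1)$ and $w_{p\boxtimes_dq}=w_pw_q$. By Newton's inequality the sequence $\ta_j(p)$ is log-concave.

\subsection{The $S$-transform}
For a probability measure $\nu$ on $[0,\infty)$ let
\[
\Phi_\nu(u):=\int\frac{x}{x+u}\,\nu(dx),\qquad u>0.
\]
If $\nu\neq\delta_0$, this function decreases strictly from $1-\nu(\{0\})$ to $0$. The definition of the $S$-transform amounts to
\begin{equation}\label{eq:Tdef}
T_\nu(s)=\frac{su}{1-s}\qquad\text{when }\Phi_\nu(u)=s.
\end{equation}

\begin{lemma}\label{lem:T}
\begin{enumerate}[\rm (1)]
\item $T_\nu$ is continuous and nonincreasing on $(0,1)$, and it determines $\nu$.
\item $T_{\nu\boxtimes\nu'}=T_\nu T_{\nu'}$, $\ T_{D_c\nu}=cT_\nu$ and $T_{\nu^{\boxplus N}}(s)=NT_\nu(s/N)$.
\item Probability measures $\nu_d$ on $[0,\infty)$ converge weakly to a probability measure $\nu$ if and only if $T_{\nu_d}\to T_\nu$ pointwise on $(0,1)$.
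\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) see \cite{BV,HM,BN}; they are collected in \cite[Section 2]{AFPU}. For (3), the continuity theorem for Stieltjes transforms shows that weak convergence is equivalent to pointwise convergence of $\Phi_{\nu_d}$ to $\Phi_\nu$. The function $(1-s)T_\nu(s)/s$ is the inverse of $\Phi_\nu$, extended by zero. Both functions are strictly decreasing where they are positive, so pointwise convergence of one is equivalent to that of the other.
\end{proof}

\section{Combinatorial formulas}

\subsection{Reduction to a count of graphs}
Split $[M]$ into consecutive intervals $J_1,\dots,J_k$ of sizes $m_1,\dots,m_k$. For $\sigma\in\calP(M)$ we define a bipartite multigraph $\Gamma(\sigma)$. Its black vertices are $1,\dots,k$, its white vertices are the blocks of $\sigma$, and its edges are the elements of $[M]$. An element $a\in J_i$ joins $i$ to the block containing $a$. The graph is connected exactly when $\sigma\vee\{J_1,\dots,J_k\}=1_M$. Let $\mathcal N$ be the number of $\sigma$ with $n$ blocks for which it is connected. The next lemma is contained in \cite[Section 3]{AFU}, and we include a direct proof.

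\begin{lemma}\label{lem:count}
We have $\Sigma_n(x^{m_1},\dots,x^{m_k})=n!\,\mathcal N$.
\end{lemma}

\begin{proof}
For a map $\phi:[M]\to[n]$, let $\pi_\phi$ be the smallest partition of $[n]$ such that each $\phi(J_i)$ lies in one block. Then $\prod_i\sum_{V\in\pi}|V|^{m_i}$ is the number of $\phi$ with $\pi_\phi\le\pi$. Hence $\Sigma_n$ is the number of $\phi$ with $\pi_\phi=1_n$. This condition says that $\phi$ is surjective and that its fibres form a partition $\sigma$ with $\Gamma(\sigma)$ connected.
\end{proof}

The graphs counted by $\mathcal N$ have $M$ edges and $k+n$ vertices, so their cycle rank is $g$. In particular $\mathcal N=0$ for $g<0$.

\subsection{Cores and kernels}
Let $g\ge1$. Deleting vertices of degree one from $\Gamma(\sigma)$ for as long as possible leaves its \emph{core}. A core is described by a subset $E\subset[M]$ and a partition of $E$, such that the resulting graph is connected, has cycle rank $g$ and has minimum degree at least $2$. Its set of black vertices is $I=\{i: J_i\cap E\ne\emptyset\}$. Put $y_i:=(m_i-1)/n$.

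\begin{lemma}\label{lem:complete}
A given core with black vertex set $I$ is the core of exactly
\[
n^{k-|I|}\Bigl(1-\sum_{i\notin I}y_i\Bigr)\prod_{i\notin I}m_i
\]
of the graphs counted by $\mathcal N$. If $g=0$, then $\mathcal N=n^{k-2}\prod_im_i$.
\end{lemma}

\begin{proof}
Outside the core, $\Gamma(\sigma)$ is a forest, and we orient its edges towards the core. Each black vertex $i\notin I$ has one outgoing edge $a_i\in J_i$. These edges can be chosen in $\prod_{i\notin I}m_i$ ways. Every other element of $[M]\setminus E$ is the outgoing edge of exactly one white vertex outside the core, and we use it as the name of that vertex.

The set of white vertices is then the disjoint union of the sets $\Omega_i=J_i\setminus\{a_i\}$ for $i\notin I$ and of a set $\Omega_0$. The latter consists of the blocks of the core and the elements of $J_i\setminus E$ for $i\in I$. The core has $|E|-|I|+1-g$ blocks, so the total number of white vertices is
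\[
(|E|-|I|+1-g)+(M-|E|-k+|I|)=n.
\]
Therefore $|\Omega_0|=n-\sum_{i\notin I}(m_i-1)$. It remains to choose the white end of each $a_i$. A choice gives a connected graph with the prescribed core precisely when it creates no oriented cycle. Lemma \ref{lem:Cayley} now gives the first claim.

If $g=0$, mark a white vertex and orient the tree towards it. The same argument, with $I=\emptyset$ and $\Omega_0$ the marked vertex, gives $n\mathcal N=n^{k-1}\prod_im_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemmas \ref{lem:count} and \ref{lem:complete} we may assume $g\ge1$.

Suppose first that $g\ge2$. Suppressing the vertices of degree two in a core gives a kernel. Fix $K\in\mathcal K_g$ and a direction on each of its edges, and abbreviate $B=B(K)$, $e=e(K)$, $\ell=\ell(K)$. A core together with an isomorphism from $K$ to its kernel is the same as the following data:
\begin{enumerate}[\rm (i)]
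\item an injection $\iota:B\to[k]$ and, for each $v\in B$, an injection of the half-edges at $v$ into $J_{\iota(v)}$;
\item the set $L\subset[k]\setminus\iota(B)$ of black vertices of degree two;
\item an arrangement of $L$ into ordered lists, one for each edge of $K$, where the list must be nonempty if both ends of the edge are white;
\item for each $i\in L$, an ordered pair of distinct elements of $J_i$, by which the path enters and leaves $i$.
\end{enumerate}
Indeed, the white vertices of degree two are forced: there is one between any two consecutive black vertices of a path. If $|L|=r$, the number of choices in (iii) is $r!\,\beta_r$, where
\[
\beta_r:=[t^r]\frac{t^\ell}{(1-t)^e}.
\]
Each core with kernel isomorphic to $K$ is obtained $|\Aut K|$ times.

Put $I=\iota(B)\cup L$ and multiply by the number in Lemma \ref{lem:complete}. The pair $(\iota,L)$ contributes to $\mathcal N$ the amount
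\[
\frac{n^k\prod_im_i}{|\Aut K|}\ \prod_{v\in B}\frac{(m_{\iota(v)}-1)_{\deg v-1}}{n}\cdot r!\,\beta_r\Bigl(1-\sum_{i\notin I}y_i\Bigr)\prod_{i\in L}y_i.
\]
Write $E_r=E_r(\iota(B))$. The sum of $(1-\sum_{i\notin I}y_i)\prod_{i\in L}y_i$ over all $L$ of size $r$ is $E_r-(r+1)E_{r+1}$. With $\beta_{-1}:=0$,
\begin{equation}\label{eq:telescope}
\sum_{r\ge0}r!\,\beta_r\bigl(E_r-(r+1)E_{r+1}\bigr)=\sum_{r\ge0}(\beta_r-\beta_{r-1})\,r!\,E_r.
\end{equation}
Since $e\ge2$, the difference $\beta_r-\beta_{r-1}=[t^r]\,t^\ell(1-t)^{1-e}$ equals $\binom{r-\ell+e-2}{e-2}$ for $r\ge\ell$ and vanishes otherwise. Summing over $\iota$ and $K$ gives the formula for $C_g$.

If $g=1$, the core is a cycle. An oriented cycle on a black set $L$ of size $r\ge1$ is given by a cyclic order on $L$ and the data (iv). Reversal pairs the oriented cycles without fixed points, so there are $\frac12(r-1)!\prod_{i\in L}(m_i)_2$ cores on $L$. The computation above therefore applies with $B=\emptyset$, no symmetry factor, $\beta_0=0$ and $\beta_r=1/(2r)$. By \eqref{eq:telescope},
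\[
C_1=\frac12E_1(\emptyset)-\frac12\sum_{r\ge2}(r-2)!\,E_r(\emptyset).
\]
Finally, $E_1(\emptyset)=(M-k)/n=1$.
\end{proof}

For general polynomials we expand each $f_i$ in monomials. Lowering an exponent by one lowers $g$ by one, so only the top $g+1$ coefficients of each $f_i$ enter. The first case not covered by \cite{AFU} reads as follows.

\begin{corollary}
Let $f_i(x)=\lead(f_i)(x^{m_i}+b_ix^{m_i-1}+\cdots)$ with $f_i(0)=0$, and let $n=M-k\ge1$. Then
\[
\Sigma_n(f_1,\dots,f_k)=n!\,n^{k-2}\Bigl(n^2C_1+\sum_{i=1}^k\frac{m_i-1}{m_i}\,b_i\Bigr)\prod_{i=1}^km_i\lead(f_i).
\]
\end{corollary}

\begin{example}
The set $\mathcal K_2$ has eight elements. The vertex with two loops has two colourings, each with $|\Aut K|=8$. The theta graph and the dumbbell each have a white, a mixed and a black colouring, with $|\Aut K|=12,6,12$ and $8,4,8$ respectively.

Take $m_1=m_2=n=3$, so that $g=2$. The white vertex with two loops contributes $1/9$ to $C_2$. The mixed theta graph contributes $14/27$, the mixed dumbbell $2/9$, and the two kernels with two black vertices together $5/27$. The others contribute $0$. Hence $\mathcal N=81\cdot\frac{28}{27}=84$. Indeed, of the $90$ partitions of $[6]$ into three blocks, exactly $6$ refine $\{J_1,J_2\}$.
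\end{example}

\subsection{The plane tree formula}
We derive a recursion for ratios of contiguous series. This is the Euler--Gauss method for continued fractions, in the branched form used for hypergeometric series in \cite{PSZ}.

\begin{proof}[Proof of Theorem \ref{main2}]
For $h\ge0$ consider the formal power series
\[
Z_h(z):=\sum_{j\ge0}w(h)w(h+1)\cdots w(h+j-1)\frac{z^j}{j!},\qquad Y_h:=\frac{Z_h'}{Z_h}.
\]
The constant term of $Z_h$ is $1$, and $Z_h'=w(h)Z_{h+1}$. Iterating gives
\[
\frac{Z_h^{(c)}}{Z_h}=w(h)\cdots w(h+c-1)\frac{Z_{h+c}}{Z_h}=Y_hY_{h+1}\cdots Y_{h+c-1}.
\]
On the other hand, $Z_h'$ is obtained from $Z_h$ by multiplying the coefficient of $z^j$ by $w(h+j)=\sum_c\binom jc\Delta^cw(h)$. Thus $Z_h'=\sum_c\Delta^cw(h)\,z^cZ_h^{(c)}/c!$, and
\[
Y_h=\sum_{c\ge0}\frac{\Delta^cw(h)}{c!}\,z^c\,Y_hY_{h+1}\cdots Y_{h+c-1}.
\]
This system determines all the $Y_h$, coefficient by coefficient. By decomposition at the root, it is also satisfied by the generating series of weighted plane trees with root label $h$, where $z$ marks edges. So $[z^{n-1}]Y_0$ is the sum over $\mathcal T_n$ in \eqref{eq:tree}. By \eqref{eq:log}, the left-hand side of \eqref{eq:tree} is $(n-1)!\,[z^{n-1}]Y_0$.

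For \eqref{eq:tree2}, take $w=\exp(\sum_it_i\Delta f_i)$, so that $a_j=\exp(\sum_it_if_i(j))$. Then compare the coefficients of $t_1\cdots t_k$ in \eqref{eq:tree}.
\end{proof}

\section{Finite free cumulants in the Sakuma--Yoshida theorem}

In this section $m\to\infty$ and $\varepsilon:=m/d\to0$. For a function $f$ on $\{0,\dots,L\}$, let $A(f)$ be the upper triangular matrix with entries
\[
A(f)_{h,h+c}:=\frac{\Delta^cf(h)}{(-\varepsilon)^c\,c!},\qquad 0\le h\le h+c\le L.
\]
This is Opitz's matrix of divided differences \cite{Opi}. We have $A(1)=\mathrm{Id}$, and the Leibniz rule for $\Delta$ gives $A(ff')=A(f)A(f')$ for any two functions $f,f'$. Also
\begin{equation}\label{eq:rows}
A(f)_{h+1,h+1+c}=A(f)_{h,h+c}-(c+1)\,\varepsilon\,A(f)_{h,h+c+1}.
\end{equation}
Hence, if the first row of $A(f_d)$ converges, then the whole matrix converges, and its limit is constant along diagonals.

For a formal series $\phi(z)=\sum_c\phi_cz^c$, we write $f_d\rightsquigarrow\phi$ if $A(f_d)_{0,c}\to\phi_c$ for every $c$. Equivalently, $A(f_d)\to\phi(\mathsf J)$ for every $L$, where $\mathsf J$ is the nilpotent upper shift matrix.

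\begin{lemma}\label{lem:criterion}
Let $P_d\in\posP(d)$ with $\ta_1(P_d)=1$, and let $w=w_{P_d}$.
\begin{enumerate}[\rm (1)]
\item The sequence $m^{1-n}\kappa_n^{(d)}(P_d)$ converges for all $n$ if and only if $w\rightsquigarrow\phi$ for some $\phi$. The limit is then $\frac1n[z^{n-1}]\phi(z)^n$.
\item The sequence $m^{2-n}\kappa_n^{(d)}(P_d)$ converges for all $n\ge2$ if and only if $m(w-1)\rightsquigarrow G$ for some $G$. The limit is then $[z^{n-1}]G(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tree in $\mathcal T_n$ has $\sum_vc(v)=n-1$. So Theorem \ref{main2} gives, for $2\le n\le d$,
\begin{equation}\label{eq:star}
\frac{\kappa_n^{(d)}(P_d)}{m^{n-1}}=\sum_{\tr\in\mathcal T_n}\prod_{v\in\tr}A(w)_{h(v),h(v)+c(v)}
=A(w)_{0,n-1}\prod_{h=0}^{n-2}w(h)+\mathcal R_n.
\end{equation}
Here we have separated the star, whose root has $n-1$ children.

The label $h(v)$ counts the left siblings of $v$ and of its ancestors. If $v$ is not the root, then these siblings, the children of $v$, the vertex $v$ and the root are all distinct, so $h(v)+c(v)\le n-2$. The root satisfies the same bound unless the tree is the star. Therefore $\mathcal R_n$ involves only the columns $0,\dots,n-2$ of $A(w)$. Moreover, each of its terms has at least two off-diagonal factors, since any other tree has at least two vertices with children.

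We now use induction on $n$, starting from $w(0)=1$. For (1), suppose that $A(w)_{0,c}$ converges for $c\le n-2$. By \eqref{eq:rows}, $\mathcal R_n$ converges and $w(h)\to1$ for $h\le n-2$. Thus the left-hand side of \eqref{eq:star} converges if and only if $A(w)_{0,n-1}$ does. The limit is $\sum_{\tr}\prod_v\phi_{c(v)}$, which equals $\frac1n[z^{n-1}]\phi^n$ by Lagrange inversion.

For (2), suppose that $A(m(w-1))_{0,c}$ converges for $c\le n-2$. By \eqref{eq:rows}, the entries of $A(w)-\mathrm{Id}$ in the columns $0,\dots,n-2$ are $O(1/m)$. Hence $\mathcal R_n=O(m^{-2})$, and \eqref{eq:star} becomes
\[
m^{2-n}\kappa_n^{(d)}(P_d)=(1+o(1))\,A(m(w-1))_{0,n-1}+O(1/m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $w=w_{p_d}$. We have $\kappa_n^{(d)}(Q_d)=m^{1-n}\kappa_n^{(d)}(p_d^{\boxtimes_dm})$ and $w_{p_d^{\boxtimes_dm}}=w^m$. We apply Lemma \ref{lem:criterion}(1) to $p_d^{\boxtimes_dm}$ and Lemma \ref{lem:criterion}(2) to $p_d$. It then suffices to prove, for a series $G$ without constant term, that
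\[
m(w-1)\rightsquigarrow G\quad\Longleftrightarrow\quad w^m\rightsquigarrow e^G.
\]
If the left-hand side holds, then
\[
A(w^m)=\Bigl(\mathrm{Id}+\frac1mA(m(w-1))\Bigr)^m\to e^{G(\mathsf J)}.
\]

Conversely, suppose that $A(w^m)\to e^{G(\mathsf J)}$. The diagonal entries $w(h)^m$ tend to $1$. The principal branches $\psi_m(\zeta)=m(\zeta^{1/m}-1)$ converge to $\log\zeta$ uniformly on $|\zeta-1|\le1/2$. Since $w\ge0$, we have $m(w-1)=\psi_m(w^m)$. Cauchy's formula and the multiplicativity of $A$ give, for large $d$,
\[
A(m(w-1))=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}\psi_m(\zeta)\,\bigl(\zeta-A(w^m)\bigr)^{-1}d\zeta,
\]
and this tends to $\log e^{G(\mathsf J)}=G(\mathsf J)$.

For the last assertion, note that the numbers $\frac1n[z^{n-1}]e^{nG}$ determine $G$ recursively. For $G(z)=\alpha z$ they equal $(\alpha n)^{n-1}/n!$.
\end{proof}

\section{Comparison of finite free and free convolutions}

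\subsection{Interlacing of the two $S$-transforms}
The next inequality has no error term, so it survives taking products of any length. In the language of sums of Bernoulli variables, its first half appears in the proof of \cite[Proposition 1]{DW}, and its second half follows by inverting the roots. We prove both by comparing inclusion probabilities of Poisson and conditional Poisson sampling, in the sense of H\'ajek \cite{Haj}.

\begin{proposition}\label{prop:interlace}
Let $p_1,\dots,p_m\in\posP(d)$ have positive roots. Put $P=p_1\boxtimes_d\cdots\boxtimes_dp_m$ and $\nu=\erd{p_1}\boxtimes\cdots\boxtimes\erd{p_m}$. Then
\[
w_P(k)\le T_\nu(k/d)\le w_P(k-1),\qquad 1\le k\le d-1.
\]
\end{proposition}

\begin{proof}
All three terms are multiplicative, so we may assume $m=1$. Let $\lambda_1,\dots,\lambda_d$ be the roots of $P$. Let $e_j$ be their $j$-th elementary symmetric polynomial, and let $e_j^{(i)}$ be the same with $\lambda_i$ omitted. Choose $u$ with $\Phi_\nu(u)=k/d$, so that $T_\nu(k/d)=ku/(d-k)$. Put
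\[
r_i:=\frac{e_k^{(i)}}{e_{k-1}^{(i)}},\qquad
\xi_i:=\frac{\lambda_i}{\lambda_i+u},\qquad
\chi_i:=\frac{\lambda_i}{\lambda_i+r_i}=\frac{\lambda_ie_{k-1}^{(i)}}{e_k}.
\]
Then $\sum_i\xi_i=\sum_i\chi_i=k$.

The ratio of two consecutive elementary symmetric polynomials is nondecreasing in each positive variable. Indeed, as a function of one variable $x$ it has the form $(e'_k+xe'_{k-1})/(e'_{k-1}+xe'_{k-2})$, and $(e'_{k-1})^2\ge e'_ke'_{k-2}$ by Newton's inequality. Hence $\lambda_i\le\lambda_j$ implies $r_i\ge r_j$. Since $\chi_i-\xi_i$ has the sign of $u-r_i$, there is $b>0$ such that $(\lambda_i-b)(\chi_i-\xi_i)\ge0$ for all $i$. Summing this inequality, and also its quotient by $\lambda_i$, we get
\[
\sum_i\lambda_i(1-\chi_i)\le\sum_i\lambda_i(1-\xi_i),\qquad
\sum_i\frac{\chi_i}{\lambda_i}\le\sum_i\frac{\xi_i}{\lambda_i}.
\]
The four sums are
\begin{align*}
\sum_i\lambda_i(1-\chi_i)&=\frac{(k+1)e_{k+1}}{e_k}=(d-k)w_P(k),&\sum_i\lambda_i(1-\xi_i)&=ku,\\
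\sum_i\frac{\chi_i}{\lambda_i}&=\frac{(d-k+1)e_{k-1}}{e_k}=\frac k{w_P(k-1)},&\sum_i\frac{\xi_i}{\lambda_i}&=\frac{d-k}u.
\end{align*}
This gives the two bounds.
\end{proof}

\subsection{Additive convolution powers}
For $P\in\posP(d)$ and a probability measure $\nu$ on $[0,\infty)$, put
\[
\omega_P(k):=\frac{d\,w_P(k)}{k+1},\qquad U_\nu(s):=\frac{T_\nu(s)}s.
\]
By Lemma \ref{lem:T}, $U_\nu$ is nonincreasing and $U_{\nu^{\boxplus N}}(s)=U_\nu(s/N)$. The following is a finite counterpart of this identity.

\begin{lemma}\label{lem:power}
Let $P\in\posP(d)$ have positive roots and let $R=P^{\boxplus_dN}$. Let $\theta$ and $k$ be integers with $1\le\theta\le d$ and $0\le k\le d-1$.
\begin{enumerate}[\rm (1)]
\item If $k<N(\theta-2\sqrt\theta)$, then $\omega_P(\theta-1)\le\omega_R(k)$.
\item If $k>N(\theta+2\sqrt\theta)$, then $\omega_P(\theta-1)\ge\omega_R(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
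Let $F(z)=\sum_{i=0}^d\ta_i(P)z^i/i!$ and $b_i=[z^i]F(z)^N$. By the definition of $\boxplus_d$, we have $b_i=\ta_i(R)/i!$ for $i\le d$. The coefficients of $F$ are positive and log-concave. Convolution preserves this property \cite{Hog}, so $b_0,\dots,b_{Nd}$ are positive and log-concave.

Take $N+1$ independent random variables, each with generating function $F(z)/F(1)$, and condition their sum to be $\theta+k$. Let $X$ be the first of them and let $q_i=\Pr(X=i)$. By symmetry,
\[
\mathbb EX=\frac{\theta+k}{N+1}.
\]
The sequence $i!\,q_i$ is proportional to $\ta_i(P)\,b_{\theta+k-i}$. It is therefore log-concave, and its support is an interval containing $\theta-1$ and $\theta$. Also
\[
\frac{q_\theta}{q_{\theta-1}}=\frac{w_P(\theta-1)}{\theta}\cdot\frac{b_k}{b_{k+1}}=\frac{\omega_P(\theta-1)}{\omega_R(k)}.
\]

Suppose that $q_\theta\ge q_{\theta-1}$. Log-concavity gives $iq_i\ge\theta q_{i-1}$ for $1\le i\le\theta$. Multiplying by $\theta-i+1$ and summing, we obtain
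\[
\sum_{i\le\theta}(\theta-i+1)\,iq_i\ge\theta\sum_{i\le\theta}(\theta-i)q_i,
\quad\text{that is,}\quad
\sum_{i\le\theta}(\theta-i)^2q_i\le\sum_{i\le\theta}iq_i.
\]
The last sum is at most $\theta$, so $\mathbb EX\ge\theta-\sqrt\theta$ by the Cauchy--Schwarz inequality. Hence $k\ge N\theta-(N+1)\sqrt\theta\ge N(\theta-2\sqrt\theta)$. This proves (1).

Suppose that $q_\theta\le q_{\theta-1}$. Then $iq_i\le\theta q_{i-1}$ for $i\ge\theta$. Multiplying by $i-\theta$ and summing, we obtain
\[
\sum_{i\ge\theta}(i-\theta)\,iq_i\le\theta\sum_{i\ge\theta}(i+1-\theta)q_i,
\quad\text{so}\quad
\sum_{i\ge\theta}(i-\theta)^2q_i\le\theta.
\]
Thus $\mathbb EX\le\theta+\sqrt\theta$ and $k\le N(\theta+2\sqrt\theta)$. This proves (2).
\end{proof}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem \ref{main4}]
(1) By Lemma \ref{lem:T}, all three terms depend continuously on the roots of $p_1,\dots,p_m$. We may therefore assume that these roots are positive. Let $P$ and $\nu$ be as in Proposition \ref{prop:interlace}. Then $P$ and $R$ also have positive roots, and $U_\rho(s)=U_\nu(s/N)$. Proposition \ref{prop:interlace} gives
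\begin{equation}\label{eq:omega}
U_\nu\Bigl(\frac{j+1}d\Bigr)\le\omega_P(j)\quad(0\le j\le d-2),\qquad
\omega_P(j)\le U_\nu\Bigl(\frac jd\Bigr)\quad(1\le j\le d-1).
\end{equation}
Its case $m=1$ gives the same bounds for $\erd R$ and $R$ in place of $\nu$ and $P$.

The range of $s$ is empty unless $\delta<1/2$. So we may assume $N=\delta^2d/9<\delta d/18$. Note also that $2N\sqrt\theta\le\frac23\delta d$ whenever $\theta\le d/N$.

For the lower bound, take $k=\lceil sd\rceil$ and $\theta=\lfloor(s+\delta)d/N\rfloor$. Both lie in $[1,d-1]$, and $\theta\le d/N$. We have
\[
N(\theta-2\sqrt\theta)>sd+\tfrac13\delta d-N>sd+5N>k.
\]
By \eqref{eq:omega} and Lemma \ref{lem:power}(1),
\[
U_{\erd R}(s)\ge U_{\erd R}\Bigl(\frac kd\Bigr)\ge\omega_R(k)\ge\omega_P(\theta-1)\ge U_\nu\Bigl(\frac\theta d\Bigr)\ge U_\rho(s+\delta).
\]

For the upper bound, take $k=\lfloor sd\rfloor-1$ and $\theta=\lceil(s-\delta)d/N\rceil+1$. Then $0\le k\le d-2$ and $2\le\theta\le d/N$. We have
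\[
N(\theta+2\sqrt\theta)<sd-\tfrac13\delta d+2N<sd-4N<k.
\]
By \eqref{eq:omega} and Lemma \ref{lem:power}(2),
\[
U_{\erd R}(s)\le U_{\erd R}\Bigl(\frac{k+1}d\Bigr)\le\omega_R(k)\le\omega_P(\theta-1)\le U_\nu\Bigl(\frac{\theta-1}d\Bigr)\le U_\rho(s-\delta).
\]

(2) Dilation multiplies all three terms in (1) by $c_d$, and $\delta\to0$. Suppose that $D_{c_d}\rho\to\eta$ weakly. The monotone functions $U_{D_{c_d}\rho}$ converge pointwise to the continuous function $U_\eta$, hence locally uniformly on $(0,1)$. By (1), $U_{\erd{D_{c_d}R}}\to U_\eta$ pointwise, and Lemma \ref{lem:T}(3) gives weak convergence. The converse follows in the same way, because (1) implies
\[
U_{\erd R}(s+\delta)\le U_\rho(s)\le U_{\erd R}(s-\delta),\qquad 2\delta<s<1-2\delta.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
For even $d$ let $p_d(x)=x^{d/2}(x-2)^{d/2}$, and let $N=m$ with $m/d\to t\in(0,\infty)$. The measure $\erd{p_d}$ does not depend on $d$ and has mean and variance $1$. So $D_{1/m}\rho\to\eta_1$ by \cite{SY}. On the other hand, $\ta_2(p_d)=1-1/(d-1)$, and the variance of $\erd{D_{1/m}R}$ is
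\[
\frac{d-1}{m}\bigl(1-\ta_2(p_d)^m\bigr)\longrightarrow\frac{1-e^{-t}}t<1.
\]
By Fatou's lemma these measures of mean $1$ cannot converge to $\eta_1$. Hence Theorem \ref{main4}(2) fails when $N/d\to t$. The change of behaviour in this regime was observed for cumulants in \cite[Section 4.1]{AFU}.
\end{remark}

\section{Weak limits in the Sakuma--Yoshida theorem}

Assume (A), and put $\nu_d=\erd{p_d}$ and $\rho_d=D_{1/m}((\nu_d^{\boxtimes m})^{\boxplus m})$. By Theorem \ref{main4} it remains to study $\rho_d$, for which
\[
T_{\rho_d}(s)=T_{\nu_d}(s/m)^m.
\]
This is a problem about triangular arrays for $\boxtimes$ of the type studied in \cite{BW}. We solve it directly.

\begin{lemma}\label{lem:free}
Fix $0<s<1$. If $\tau_d\to\tau$ weakly on $[0,\infty]$, then $T_{\rho_d}(s)\to e^{-H_\tau(s)}$. If $\tau_d([0,\infty])\to\infty$, then $T_{\rho_d}(s)\to0$. The same holds along subsequences.
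\end{lemma}

\begin{proof}
Since $\nu_d$ has mean $1$,
\[
1-(1+u)\Phi_{\nu_d}(u)=u\int\frac{1-\lambda}{\lambda+u}\,\nu_d(d\lambda)=\frac u{1+u}\int\frac{(\lambda-1)^2}{\lambda+u}\,\nu_d(d\lambda).
\]
For $u=m/y$ this reads
\begin{equation}\label{eq:Phi}
1-\Bigl(1+\frac my\Bigr)\Phi_{\nu_d}\Bigl(\frac my\Bigr)=\frac{H_{\tau_d}(y)}{m+y}.
\end{equation}
Let $t_d=T_{\nu_d}(s/m)$. We have $t_d>0$ exactly when the equation $m\Phi_{\nu_d}(m/y)=s$ has a solution $y=y_d>0$. In that case \eqref{eq:Tdef} and \eqref{eq:Phi} give
\begin{equation}\label{eq:td}
t_d=\frac{s}{y_d(1-s/m)},\qquad 1-t_d=\frac{H_{\tau_d}(y_d)}{(1-s/m)(m+y_d)}.
\end{equation}
The integrand of $H_\tau(y)$ is jointly continuous in $(x,y)\in[0,\infty]\times(0,\infty)$, and it lies between $\min(1,y)$ and $\max(1,y)$.

Suppose that $\tau_d\to\tau$. By \eqref{eq:Phi}, the increasing continuous function $y\mapsto m\Phi_{\nu_d}(m/y)$ tends to $y$ pointwise. So $y_d$ exists for large $d$, and $y_d\to s$. By \eqref{eq:td}, $m(1-t_d)\to H_\tau(s)$, and hence $t_d^m\to e^{-H_\tau(s)}$.

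Suppose that $\tau_d([0,\infty])\to\infty$. We need only consider those $d$ for which $t_d>0$. By \eqref{eq:td} we have $t_d\le1$, and therefore $y_d\ge s$. If $y_d\ge2$ and $m\ge4$, then $t_d\le2/3$. If $s\le y_d\le2$, then
\[
m(1-t_d)\ge\frac{m}{m+2}\,s\,\tau_d([0,\infty]).
\]
In both cases $t_d^m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
By Theorem \ref{main4}(2) we may replace $\erd{Q_d}$ by $\rho_d$. The measures $\rho_d$ have mean $1$, so they are tight. If $\tau_d\to\tau$, then by Lemmas \ref{lem:free} and \ref{lem:T} every limit point $\eta$ of $\rho_d$ satisfies $T_\eta=e^{-H_\tau}$. Thus $\rho_d$ converges, and its limit is not $\delta_0$. If $\tau_d([0,\infty])\to\infty$, the same lemmas give $\rho_d\to\delta_0$.

For the converses, note that every subsequence has a further subsequence along which $\tau_d$ converges or its mass tends to infinity. If $\rho_d\to\delta_0$, the first alternative never occurs, which proves (2). If $\rho_d\to\eta\ne\delta_0$, the second never occurs, and every limit point $\tau$ of $\tau_d$ satisfies $e^{-H_\tau}=T_\eta$ on $(0,1)$. Now
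\[
H_\tau(y)=\tau(\{\infty\})+\int_{[0,\infty)}\frac{1+x}{x+1/y}\,\tau(dx),
\]
so $H_\tau$ determines $\tau$ by the uniqueness of Stieltjes representations. Hence $\tau_d$ converges, which proves (1).

For (3), we have $H_{\alpha\delta_0}(s)=\alpha s$. So $\rho_d\to\eta_\alpha$ if and only if $\tau_d\to\alpha\delta_0$. This holds if and only if
\[
\int_{[0,1]}(1+x)\,\tau_d(dx)\to\alpha\quad\text{and}\quad\tau_d((\varepsilon,\infty])\to0\ \text{ for every }\varepsilon>0.
\]
The first condition is the first half of \eqref{eq:Lindeberg}. The second is equivalent to the other half, since for $\lambda>\varepsilon m\ge2$
\[
\frac{\varepsilon}{4(1+\varepsilon)}\,m\lambda\le\frac{(\lambda-1)^2}{1+\lambda/m}\le m\lambda.\qedhere
\]
\end{proof}

\begin{corollary}
Assume (A). Suppose that $\erd{p_d}$ converges weakly to a probability measure of variance $\alpha<\infty$, and that the second moments converge to the second moment of the limit. Then $\erd{Q_d}\to\eta_\alpha$ weakly.
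\end{corollary}

\begin{proof}
The function $\lambda^2$ is uniformly integrable with respect to the measures $\erd{p_d}$. Since $m\lambda\le\lambda^2/\varepsilon$ for $\lambda>\varepsilon m$, both parts of \eqref{eq:Lindeberg} follow.
\end{proof}

\begin{example}\label{ex:outlier}
Let $p_d$ have one root equal to $\sqrt d$ and $d-1$ roots equal to $(d-\sqrt d)/(d-1)$. Then $\erd{p_d}\to\delta_1$ weakly, while $\kappa_2^{(d)}(p_d)\to1$. Under (A),
\[
\kappa_2^{(d)}(Q_d)=\frac dm\Bigl(1-\bigl(1-\kappa_2^{(d)}(p_d)/d\bigr)^m\Bigr)\to1.
\]
This is not the variance of $\delta_1$, so weak convergence of $\erd{p_d}$ alone does not suffice in \cite[Theorem 1.2]{AFU}.

Theorem \ref{main5} shows that the single large root produces a transition at $m\asymp\sqrt d$. If $\sqrt d/m\to c\in[0,\infty]$, then $\tau_d\to(1+c)^{-1}\delta_c$. The limit of $\erd{Q_d}$ is therefore $\eta_1$ for $c=0$ and $\delta_1$ for $c=\infty$. For $0<c<\infty$ it is the measure with
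\[
S(-s)=\exp\Bigl(\frac s{1+cs}\Bigr),\qquad 0<s<1.
\]
\end{example}

\begin{thebibliography}{99}
\bibitem{AF} O. Arizmendi and K. Fujie, An analytic approach to the finite $R$-transform. arXiv:2605.02093.
\bibitem{AFPU} O. Arizmendi, K. Fujie, D. Perales and Y. Ueda, $S$-transform in finite free probability. arXiv:2408.09337.
\bibitem{AFU} O. Arizmendi, K. Fujie and Y. Ueda, New combinatorial identity for the set of partitions and limit theorems in finite free probability theory. arXiv:2303.01790.
\bibitem{AGVP} O. Arizmendi, J. Garza-Vargas and D. Perales, Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions. arXiv:2108.08489.
\bibitem{AP} O. Arizmendi and D. Perales, Cumulants for finite free convolution. J. Combin. Theory Ser. A \textbf{155} (2018), 244--266.
\bibitem{BN} S. T. Belinschi and A. Nica, On a remarkable semigroup of homomorphisms with respect to free multiplicative convolution. Indiana Univ. Math. J. \textbf{57} (2008), 1679--1713.
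\bibitem{BV} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support. Indiana Univ. Math. J. \textbf{42} (1993), 733--773.
\bibitem{BW} H. Bercovici and J.-C. Wang, Limit theorems for free multiplicative convolutions. Trans. Amer. Math. Soc. \textbf{360} (2008), 6089--6102.
\bibitem{CJ} A. Campbell and J. Jalowy, P\'olya--Schur problems and free probability. arXiv:2605.31356.
\bibitem{DW} L. D\"umbgen and J. A. Wellner, The density ratio of Poisson binomial versus Poisson distributions. arXiv:1910.03444.
\bibitem{Dyk} K. Dykema, Multilinear function series and transforms in free probability theory. Adv. Math. \textbf{208} (2007), 351--407.
\bibitem{Fuj} K. Fujie, Regularity and convergence properties of finite free convolutions. Preprint, 2025.
\bibitem{HM} U. Haagerup and S. M\"oller, The law of large numbers for the free multiplicative convolution. In: Operator algebra and dynamics, Springer Proc. Math. Stat. \textbf{58} (2013), 157--186.
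\bibitem{Haj} J. H\'ajek, Asymptotic theory of rejective sampling with varying probabilities from a finite population. Ann. Math. Statist. \textbf{35} (1964), 1491--1523.
\bibitem{Hog} S. G. Hoggar, Chromatic polynomials and logarithmic concavity. J. Combin. Theory Ser. B \textbf{16} (1974), 248--254.
\bibitem{JKM} J. Jalowy, Z. Kabluchko and A. Marynych, Zeros and exponential profiles of polynomials I and II. Preprints, 2025; Part II is arXiv:2509.11248.
\bibitem{Kab} Z. Kabluchko, Zero distribution of multiplicative Hermite and Laguerre polynomials. arXiv:2511.01456.
\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Finite free convolutions of polynomials. Probab. Theory Relat. Fields \textbf{182} (2022), 807--848.
\bibitem{Opi} G. Opitz, Steigungsmatrizen. Z. Angew. Math. Mech. \textbf{44} (1964), T52--T54.
\bibitem{dP} \'E. de Panafieu, Phase transition of random non-uniform hypergraphs. arXiv:1304.5932.
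\bibitem{PSZ} M. P\'etr\'eolle, A. D. Sokal and B.-X. Zhu, Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity. Mem. Amer. Math. Soc. \textbf{291} (2023).
\bibitem{SY} N. Sakuma and H. Yoshida, New limit theorems related to free multiplicative convolution. Studia Math. \textbf{214} (2013), 251--264.
\bibitem{Spe} J. Spencer, Enumerating graphs and Brownian motion. Comm. Pure Appl. Math. \textbf{50} (1997), 291--294.
\bibitem{Wri} E. M. Wright, The number of connected sparsely edged graphs. J. Graph Theory \textbf{1} (1977), 317--330.
\end{thebibliography}

\end{document}
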